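\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{ass}{Assumption}

\newcommand{\rd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Wt}{\mathcal W_\theta}
\newcommand{\Hpi}{\mathcal H_\pi}
\newcommand{\Ipi}{\mathcal I_\pi}
\newcommand{\EVI}{\mathsf{EVI}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sE}{\mathsf E}
\newcommand{\sX}{\mathsf X}
\newcommand{\sS}{\mathsf S}
\newcommand{\Dom}{\operatorname{Dom}}
\numberwithin{equation}{section}

\begin{document}

\title{Time averaging and convexity for Kimura equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

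\begin{abstract}
Casteras and Monsaingeon proved that the one-dimensional Kimura equation, conditioned to non-fixation, is a gradient flow of the relative entropy for the Wasserstein-Shahshahani distance.
We give a short and self-contained proof of their theorem, with the same assumptions and constants.
The \emph{Evolution Variational Inequality} is obtained directly from the weak formulation.
Averaging a solution in time gives it a locally Lipschitz density, and one integration by parts, whose boundary terms have a sign, gives the inequality.
The same integration by parts proves the logarithmic Sobolev inequality.
Neither parabolic regularity theory nor the existence theory of metric gradient flows is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The Kimura equation
\begin{equation}
\label{eq:Kimura}
\partial_t p=\partial^2_{xx}(\theta p)+\partial_x(\theta p\,\partial_xU),
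\hspace{1cm}t>0,\ x\in[0,1],
\end{equation}
with $\theta(x)=x(1-x)$, governs the law of the frequency $x$ of an allele in a large population subject to genetic drift and to a selection potential $U$ \cite{Kimura}.
An allele that has disappeared or taken over stays so forever.
Mass therefore accumulates at $x=0,1$, and solutions have to be sought among measures \cite{CS}.

These atoms disappear when the process is conditioned never to fixate.
At the level of laws, one multiplies $p_t$ by the principal eigenfunction $\eta$ of the generator and renormalizes.
Chalub, Monsaingeon, Ribeiro and Souza \cite{CMRS} found that the resulting curve $q_t$ is formally a gradient flow in the sense of \cite{JKO}, for the transport distance built on the Shahshahani metric $\rd x^2/\theta$.
Casteras and Monsaingeon \cite[Theorem 6]{CM} turned this into a theorem.
They showed that the relative entropy generates a flow satisfying an Evolution Variational Inequality ($\EVI$) and that $q_t$ is an orbit of this flow.
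They deduced a contraction estimate, a logarithmic Sobolev inequality, and convergence to equilibrium.

Their proof has an analytic half and a metric half.
The first shows that $q_t$ is smooth up to the boundary and comparable to the stationary density.
It uses a spectral expansion, the quasi-stationary theory of \cite{CV}, and maximum principles for degenerate operators.
The second characterizes absolutely continuous curves by superposition, computes the metric slope, and proves an energy dissipation inequality.
It then calls on two general theorems \cite{AGS,MS}, one to produce the $\EVI$ flow and one to identify it with $q_t$.
One could instead pass to arclength and quote the theory of Fokker-Planck equations with convex potentials \cite{AGS,ASZ}.
That theory builds the flow by implicit time discretization, and its solutions would still have to be matched with $q_t$.

In this paper we verify the $\EVI$ by hand and do without all these tools.
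There are three steps.
\begin{itemize}
\item
We prove a convexity inequality for the entropy by comparing with measures supported away from the boundary.
The optimal map then points inwards near both endpoints, so the boundary terms can be discarded without being estimated.
This is Proposition~\ref{prop:tangent}.
\item
We observe that the time average of a weak solution solves a first order ODE in space with a bounded right-hand side.
This is all the regularity that the convexity inequality requires, and so \emph{every} weak solution satisfies the $\EVI$.
This is Proposition~\ref{prop:EVI}.
\item
We extend the flow to all initial data by contraction and read off the remaining assertions.
This is Theorem~\ref{theo:main}, which contains the full statement of \cite[Theorem 6]{CM}.
\end{itemize}

Taken one at a time the ingredients are classical, and our contribution is the way they are combined.
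The arclength variable is used for this problem in \cite{CM}, and for a related one in \cite{FPTT}.
Convexity of the potential of a conditioned diffusion was exploited by O\c cafrain \cite{Ocafrain}.
The computation in Proposition~\ref{prop:tangent} is the above-tangent form of McCann's displacement convexity \cite{McCann}.
It goes back to Talagrand \cite{Talagrand} and to Cordero-Erausquin's proof \cite{Cordero} of the HWI inequality of Otto and Villani \cite{OV}.
Pairing it with the time derivative of the distance is the usual way to prove an $\EVI$ for regular solutions, see \cite{AGS} and \cite[Section 3]{ASZ}, where the potential is smooth with bounded derivatives.
Distribution functions are a familiar tool for Wasserstein estimates on the line, see for instance \cite{JR}.
Portegies and Peletier \cite{PP} derived contraction directly from a weak formulation, for a moving-boundary problem.
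The time averages are those of Steklov.

Apart from basic real analysis, we quote only It\^o's formula, Skorokhod's existence theorem for stochastic equations, and the textbook facts (F1)--(F3) of Section~\ref{sec:distance}.
No result of \cite{CM} enters the proof.

Section~\ref{sec:process} sets up the equation and its conditioning.
Section~\ref{sec:metric} contains the metric preliminaries and the convexity inequality.
Section~\ref{sec:flow} proves the $\EVI$ and the main theorem.

\section{The Kimura process and its conditioning}
\label{sec:process}

Let $E=(0,1)$, and let $\cP(\bar E)$ be the set of probability measures on $\bar E=[0,1]$.
Throughout the paper we work under the hypothesis of \cite{CM}:

\begin{ass}
\label{ass:theta}
The functions $\theta,U$ belong to $C^\infty(\bar E)$, and $\theta$ is positive in $E$ with simple zeros at $0$ and $1$.
\end{ass}

\subsection{Unconditioned dynamics}

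Set $\cL\varphi\coloneqq\theta\,(\partial^2_{xx}\varphi-\partial_xU\,\partial_x\varphi)$.

\begin{defi}
A narrowly continuous curve $(p_t)_{t\geq0}$ in $\cP(\bar E)$ is a \emph{very weak solution} of \eqref{eq:Kimura} if
\begin{equation}
\label{eq:weak_p}
\frac{d}{dt}\int\varphi\,\rd p_t=\int\cL\varphi\,\rd p_t
\qquad\text{for all }\varphi\in C^2(\bar E).
\end{equation}
\end{defi}

The solutions considered in \cite{CS,CM} have this property, as one sees by taking product test functions in their definition.

A solution exists for every $p_0\in\cP(\bar E)$.
Indeed, after extending its coefficients by zero outside $\bar E$, the equation
\[
\rd X_t=-(\theta\,\partial_xU)(X_t)\,\rd t+\sqrt{2\theta(X_t)}\,\rd B_t
\]
has bounded continuous coefficients.
By Skorokhod's theorem \cite[Theorem 5.4.22]{KS}, such an equation has a weak solution with any compactly supported initial law.
Stop this solution when it reaches $\{0,1\}$, where both coefficients vanish.
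The stopped process is the Kimura diffusion, and its laws satisfy \eqref{eq:weak_p} by It\^o's formula.

\begin{lem}
\label{lem:eta}
There are $\lambda_0>0$ and $\eta\in C^\infty(\bar E)$, positive in $E$ and with simple zeros at $0$ and $1$, such that $\cL\eta=-\lambda_0\eta$.
Up to a constant factor, $\eta$ is the only eigenfunction in $C^2(\bar E)$ that is positive in $E$ and vanishes at both endpoints.
\end{lem}

\begin{proof}
Let $m=e^{-U}/\theta$.
Every $f\in H^1_0(E)$ satisfies
\[
f(x)^2\leq\min\{x,1-x\}\,\|\partial_xf\|_{L^2}^2\leq C\theta(x)\|\partial_xf\|^2_{L^2}.
\]
By dominated convergence, $\int f^2m\,\rd x$ is therefore continuous along weakly convergent sequences in $H_0^1(E)$.
Hence $\int|\partial_xf|^2e^{-U}\rd x$ attains its minimum $\lambda_0>0$ under the constraint $\int f^2m\,\rd x=1$, at some $\eta$ that we may take nonnegative.
The Euler-Lagrange equation is
\begin{equation}
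\label{eq:EL}
\partial_x(e^{-U}\partial_x\eta)=-\lambda_0e^{-U}\eta/\theta,
\end{equation}
that is, $\cL\eta=-\lambda_0\eta$.
The right-hand side of \eqref{eq:EL} is $O(\theta^{-1/2})$ and so integrable, whence $\eta\in C^1(\bar E)$.
If $\eta\in C^k(\bar E)$ with $k\geq1$, then $\eta/\theta\in C^{k-1}(\bar E)$, and \eqref{eq:EL} gives $\eta\in C^{k+1}(\bar E)$.
Thus $\eta$ is smooth.
By \eqref{eq:EL} again, $\eta$ is a concave function of $\int_0^xe^U$.
Being nonzero and vanishing at both ends, it is positive inside and has nonzero slopes at the ends.

If $(\hat\lambda_0,\hat\eta)$ is a second pair, the Wronskian $e^{-U}(\hat\eta\,\partial_x\eta-\eta\,\partial_x\hat\eta)$ vanishes at both ends and has derivative $(\hat\lambda_0-\lambda_0)\eta\hat\eta m$.
So $\hat\lambda_0=\lambda_0$, the Wronskian is zero, and $\hat\eta/\eta$ is constant.
\end{proof}

\subsection{Conditioned dynamics}

Let $(p_t)$ be a very weak solution with $p_0(E)>0$.
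Taking $\varphi=\eta$ in \eqref{eq:weak_p} gives $\int\eta\,\rd p_t=e^{-\lambda_0t}\int\eta\,\rd p_0>0$, so we can define
\begin{equation}
\label{eq:def_q}
q_t\coloneqq\frac{\eta\,p_t}{\int\eta\,\rd p_t}=\frac{e^{\lambda_0t}\,\eta\,p_t}{\int\eta\,\rd p_0}.
\end{equation}
This is the conditioned solution studied in \cite{CM}.
It is the law of the $Q$-process \cite{CV,CM}, but only the formula \eqref{eq:def_q} matters here.
The curve $(q_t)$ is narrowly continuous and $q_t(E)=1$.
Since $\cL(\eta f)=\eta\,(\tilde\cL f-\lambda_0f)$, where
\[
\tilde\cL f\coloneqq\theta\Big[\partial^2_{xx}f+\Big(2\frac{\partial_x\eta}{\eta}-\partial_xU\Big)\partial_xf\Big],
\]
taking $\varphi=\eta f$ in \eqref{eq:weak_p} yields
\begin{equation}
\label{eq:weak_q}
\frac d{dt}\int f\,\rd q_t=\int\tilde\cL f\,\rd q_t
\qquad\text{for all }f\in C^2(\bar E).
\end{equation}

With $\eta$ normalized as in the proof of Lemma~\ref{lem:eta}, the stationary probability measure, its potential, and the modulus of convexity are
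\begin{equation}
\label{eq:pi_W_lambda}
\pi\coloneqq\frac{\eta^2e^{-U}}{\theta}\,\rd x,
\qquad
W\coloneqq U-2\log\eta+\tfrac12\log\theta,
\qquad
\lambda\coloneqq\min_E\sqrt\theta\,\partial_x\big(\sqrt\theta\,\partial_xW\big).
\end{equation}
To see that the minimum exists, write $W=R-\frac32\log\theta$ with $R=U-2\log(\eta/\theta)\in C^\infty(\bar E)$.
Then
\begin{equation}
\label{eq:hessian}
\sqrt\theta\,\partial_x\big(\sqrt\theta\,\partial_xW\big)
=\frac{3(\partial_x\theta)^2}{4\theta}+\theta\,\partial^2_{xx}R+\frac12\partial_x\theta\,\partial_xR-\frac32\partial^2_{xx}\theta,
\end{equation}
which tends to $+\infty$ at both endpoints.

\section{Metric setting}
\label{sec:metric}

Let $(\sX,\sd)$ be a compact metric space, let $\sE:\sX\to[0,+\infty]$ be lower semicontinuous, and suppose that $\sE(z_*)=0$ for some $z_*\in\sX$.
Write $\Dom(\sE)=\{\sE<\infty\}$ and fix $\lambda\in\R$.

\begin{defi}
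A continuous curve $(\gamma_t)_{t\geq0}$ is an \emph{$\EVI_\lambda$ solution} if, for all $z\in\Dom(\sE)$ and $0\leq s\leq t$,
\begin{equation}
\label{eq:EVI}
\frac12\sd^2(\gamma_t,z)-\frac12\sd^2(\gamma_s,z)+\int_s^t\Big(\frac\lambda2\sd^2(\gamma_r,z)+\sE(\gamma_r)\Big)\rd r\leq(t-s)\,\sE(z).
\end{equation}
An \emph{$\EVI_\lambda$ gradient flow} is a semigroup $(\sS_t)_{t\geq0}$ of continuous maps of $\sX$, with $\sS_0=\mathrm{id}$, whose orbits are $\EVI_\lambda$ solutions.
\end{defi}

The choice $z=z_*$ shows that $\sE(\gamma_t)$ is locally integrable on $[0,\infty)$.
Inequality \eqref{eq:EVI} then says that a certain function of time is nonincreasing.
It therefore implies the differential form used in \cite{CM},
\begin{equation}
\label{eq:EVI_diff}
\frac12\frac d{dt}\sd^2(\gamma_t,z)+\frac\lambda2\sd^2(\gamma_t,z)+\sE(\gamma_t)\leq\sE(z),
\end{equation}
both almost everywhere and in the sense of distributions.

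The next lemma is standard \cite{AGS,MS}.
We prove it to keep the paper self-contained.

\begin{lem}
\label{lem:EVI}
\begin{enumerate}[(i)]
\item
A continuous curve that is a pointwise limit of $\EVI_\lambda$ solutions is an $\EVI_\lambda$ solution.
\item
Any two $\EVI_\lambda$ solutions satisfy $\sd(\gamma_t,\hat\gamma_t)\leq e^{-\lambda t}\sd(\gamma_0,\hat\gamma_0)$.
\item
If $\lambda\geq0$, any $\EVI_\lambda$ solution satisfies, for $0\leq s<t$,
\[
\sE(\gamma_t)\leq\frac{\sd^2(\gamma_0,z_*)}{2t}
\qquad\text{and}\qquad
\sE(\gamma_t)\leq e^{-2\lambda(t-s)}\sE(\gamma_s).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Use lower semicontinuity and Fatou's lemma in \eqref{eq:EVI}.

(ii) Let $u(t,s)=\sd^2(\gamma_t,\hat\gamma_s)$.
Write \eqref{eq:EVI_diff} for $\gamma$ with $z=\hat\gamma_s$, write it for $\hat\gamma$ with $z=\gamma_t$, and add.
The locally integrable energy terms cancel, leaving $(\partial_t+\partial_s)\big(e^{\lambda(t+s)}u\big)\leq0$ in distributions on $(0,\infty)^2$.
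As $u$ is continuous, mollification shows that $e^{2\lambda t}u(t,t)$ is nonincreasing.

(iii) Put $H(t)=\sE(\gamma_t)$ and $w(t)=\sd(\gamma_t,z_*)$.
The choices $z=\gamma_s$ (when $H(s)<\infty$) and $z=z_*$ give
\begin{align}
\tfrac12\sd^2(\gamma_t,\gamma_s)&\leq\int_s^t\big(H(s)-H(r)\big)\,\rd r,
\label{eq:a}\\
\int_s^t\big(H+\tfrac\lambda2w^2\big)\,\rd r&\leq\tfrac12w(s)^2-\tfrac12w(t)^2\leq w(s)\,\sd(\gamma_t,\gamma_s).
\label{eq:b}
\end{align}
Suppose that $H(t)>H(s)$ for some $s<t$.
By lower semicontinuity there is a largest $s'\in[s,t)$ with $H(s')\leq H(s)$.
Then $H>H(s')$ on $(s',t]$, contradicting \eqref{eq:a} on $[s',t]$.
So $H$ is nonincreasing, and \eqref{eq:b} gives $tH(t)\leq\frac12w(0)^2$.

Now let $\lambda>0$.
At a differentiability point $s$ of $H$, \eqref{eq:a} gives $\sd(\gamma_{s+\delta},\gamma_s)\leq\delta\,|\dot H(s)|^{1/2}+o(\delta)$.
Inserting this in \eqref{eq:b} and letting $\delta\downarrow0$, we find at time $s$
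\[
H+\tfrac\lambda2w^2\leq w\,|\dot H|^{1/2}\leq\tfrac\lambda2w^2+\tfrac1{2\lambda}|\dot H|.
\]
Since $H$ is nonincreasing, it follows that $H(s)-H(t)\geq\int_s^t|\dot H|\geq2\lambda(t-s)H(t)$ whenever $H(s)<\infty$.
Applying this on $n$ equal subintervals gives $H(t)\leq\big(1+2\lambda(t-s)/n\big)^{-n}H(s)$, and we let $n\to\infty$.
\end{proof}

\subsection{The Wasserstein-Shahshahani distance}
\label{sec:distance}

Let $i(x)=\int_0^x\theta^{-1/2}$ and $D=i(1)<\infty$.
The Shahshahani distance between $x_1,x_2\in\bar E$ is $|i(x_1)-i(x_2)|$, and $\Wt$ denotes the associated quadratic Wasserstein distance on $\cP(\bar E)$.
For $q=\sigma\pi$, the relative entropy and the Fisher information are
\[
\Hpi(q)\coloneqq\int_E\sigma\log\sigma\,\rd\pi,
\qquad
\Ipi(q)\coloneqq\int_E\theta\,\Big|\frac{\partial_x\sigma}{\sigma}\Big|^2\rd q.
\]
Both are set to $+\infty$ if $q\not\ll\pi$, and the second also if $\sigma\notin W^{1,1}_{\mathrm{loc}}(E)$.

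From now on we use the coordinate $y=i(x)$, which identifies $E$ with $\Omega\coloneqq(0,D)$, and primes stand for $\partial_y=\sqrt\theta\,\partial_x$.
Then $\Wt$ is the Euclidean Wasserstein distance on $\cP(\bar\Omega)$.
From $\rd y=\theta^{-1/2}\rd x$ and $\partial^2_{yy}=\theta\,\partial^2_{xx}+\frac12\partial_x\theta\,\partial_x$ we get
\begin{equation}
\label{eq:flat}
\pi=e^{-W}\rd y,
\qquad
W''\geq\lambda,
\qquad
\tilde\cL f=f''-W'f',
\qquad
\Ipi(q)=\int_\Omega\Big|\frac{\sigma'}\sigma\Big|^2\rd q.
\end{equation}

For $q\in\cP(\bar\Omega)$ let $F_q(y)=q([0,y])$, and let $Y_q(u)=\inf\{y:F_q(y)\geq u\}$ for $0<u<1$.
We use the following facts, for which see \cite{Villani,AGS}.
\begin{itemize}
\item[(F1)]
$\Wt$ metrizes narrow convergence, so $(\cP(\bar\Omega),\Wt)$ is compact.
\item[(F2)]
$\Wt^2(q,\nu)=\int_0^1|Y_q-Y_\nu|^2\rd u$.
If $q$ has no atoms, then $T=Y_\nu\circ F_q$ pushes $q$ forward to $\nu$ and $\Wt^2(q,\nu)=\int|T-y|^2\rd q$.
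\item[(F3)]
$\Hpi$ is nonnegative and narrowly lower semicontinuous.
It satisfies Pinsker's inequality $\|q-\pi\|_{\mathrm{TV}}\leq\sqrt{2\Hpi(q)}$.
\end{itemize}
In particular Lemma~\ref{lem:EVI} applies with $\sX=\cP(\bar\Omega)$, $\sd=\Wt$, $\sE=\Hpi$ and $z_*=\pi$.

In (F2), write $\frac12(Y_q-Y_\nu)^2=\frac12Y_\nu^2+\int_0^{Y_q}(y-Y_\nu)\,\rd y$.
Since $y<Y_q(u)$ if and only if $F_q(y)<u$, Fubini's theorem gives
\begin{equation}
\label{eq:W_cdf}
\frac12\Wt^2(q,\nu)=\frac12\int_0^1Y_\nu^2\,\rd u+\int_\Omega\int_{F_q(y)}^1\big(y-Y_\nu(u)\big)\,\rd u\,\rd y.
\end{equation}

\subsection{Displacement convexity}

Call a probability measure $\nu=g\pi$ \emph{regular} if there is a compact interval $K\subset\Omega$ such that $g=0$ outside $K$ and $\log g$ is bounded on $K$.
In that case $F_\nu$ is bi-Lipschitz from $K$ onto $[0,1]$.
Its inverse is $Y_\nu$, which we extend to $[0,1]$ by continuity.

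\begin{lem}
\label{lem:approx}
Every $\nu\in\Dom(\Hpi)$ is a narrow limit of regular measures $\nu_n$ with $\Hpi(\nu_n)\to\Hpi(\nu)$.
\end{lem}

\begin{proof}
Write $\nu=g\pi$, take compact intervals $K_n\uparrow\Omega$, and set $g_n=\mathbf 1_{K_n}\min\{\max\{g,1/n\},n\}$.
Then $g_n\to g$ pointwise, $g_n\leq g+1$, and $|g_n\log g_n|\leq|g\log g|+1$.
By dominated convergence, $\nu_n=g_n\pi/\int g_n\,\rd\pi$ has the required properties.
\end{proof}

\begin{prop}
\label{prop:tangent}
Let $q=\sigma\pi$ be a probability measure with $\sigma\in W^{1,1}_{\mathrm{loc}}(\Omega)$ and $\sigma'\in L^1(\pi)$.
Let $\nu$ be regular and $T=Y_\nu\circ F_q$.
Then
\begin{equation}
\label{eq:tangent}
\int_\Omega(T-y)\,\sigma'\,\rd\pi\leq\Hpi(\nu)-\Hpi(q)-\frac\lambda2\Wt^2(q,\nu).
\end{equation}
\end{prop}

Note that $\sigma$ may vanish, and that it need not be bounded near the endpoints.

\begin{proof}
Let $g,K$ be as above, and let $\rho=\sigma e^{-W}$ be the Lebesgue density of $q$.
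It is locally absolutely continuous, so $F_q\in C^1(\Omega)$ and $T:\Omega\to K$ is locally Lipschitz.
Take $K\subset[a,b]\subset\Omega$.
Since $\sigma'e^{-W}=\rho'+W'\rho$, integration by parts gives
\begin{equation}
\label{eq:ibp}
\int_a^b(T-y)\,\sigma'\,\rd\pi=\Big[(T-y)\rho\Big]_a^b+\int_a^b\big(1-T'+(T-y)W'\big)\,\rd q.
\end{equation}
The boundary term is nonpositive, because $T(a)\geq a$ and $T(b)\leq b$.

On the open set $\{\rho>0\}$ the increasing map $T$ is locally bi-Lipschitz.
We may thus differentiate $F_\nu\circ T=F_q$ almost everywhere on this set, and obtain
\[
g(T)\,e^{-W(T)}\,T'=\sigma e^{-W}\qquad q\text{-a.e.}
\]
Together with $1-T'\leq-\log T'$ and $W''\geq\lambda$, this yields, $q$-almost everywhere,
\begin{align*}
1-T'+(T-y)W'&\leq-\log T'+W(T)-W-\tfrac\lambda2(T-y)^2\\
&=\log g(T)-\log\sigma-\tfrac\lambda2(T-y)^2.
\end{align*}
Insert this in \eqref{eq:ibp} and let $a\downarrow0$, $b\uparrow D$.
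The integral of $\log\sigma$ against $q$ tends to $\Hpi(q)$ because $\sigma\log\sigma$ is bounded below.
The other integrals converge by dominated convergence, and (F2) identifies their limits.
\end{proof}

\section{The conditioned gradient flow}
\label{sec:flow}

Call \emph{weak solution} a narrowly continuous curve $(q_t)_{t\geq0}$ in $\cP(\bar\Omega)$ such that $q_t(\Omega)=1$ for all $t$ and
\begin{equation}
\label{eq:weak_flat}
\frac d{dt}\int f\,\rd q_t=\int(f''-W'f')\,\rd q_t
\qquad\text{whenever }f'\in C_c^\infty(\Omega).
\end{equation}
Such functions $f$ are constant near each endpoint, so they are also smooth on $\bar E$ in the variable $x$.
By \eqref{eq:weak_q} and \eqref{eq:flat}, the curve \eqref{eq:def_q} is a weak solution.
So is the constant curve $\pi$, since $(f''-W'f')e^{-W}=(f'e^{-W})'$.

\begin{prop}
\label{prop:EVI}
Every weak solution is an $\EVI_\lambda$ solution for $\Hpi$ in $(\cP(\bar\Omega),\Wt)$.
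\end{prop}

\begin{proof}
Write $F_t=F_{q_t}$, a Borel function of $(t,y)$.
Fix $h>0$ and set
\[
q^h_t\coloneqq\frac1h\int_t^{t+h}q_r\,\rd r,
\qquad
F_t^h\coloneqq F_{q_t^h}=\frac1h\int_t^{t+h}F_r\,\rd r,
\qquad
G_t\coloneqq\frac{F_{t+h}-F_t}{h}.
\]
Then $|G_t|\leq1/h$.
For each $y$, the function $t\mapsto F^h_t(y)$ is Lipschitz, with derivative $G_t(y)$ for almost every $t$.

Given $\chi\in C_c^\infty(\Omega)$, let $f(y)=\int_y^De^W\chi$.
It satisfies $f''-W'f'=-e^W\chi'$, and $\int f\,\rd q_t=\int_\Omega e^W\chi F_t\,\rd y$ by Fubini's theorem.
Averaging \eqref{eq:weak_flat} over $[t,t+h]$ therefore gives
\[
\int_\Omega\chi\,e^WG_t\,\rd y=-\int_\Omega\chi'e^W\,\rd q_t^h.
\]
In other words, the distributional derivative of the measure $e^Wq_t^h$ on $\Omega$ is the locally bounded function $e^WG_t$.
As $q_t^h$ does not charge the endpoints, we conclude that for every $t\geq0$
\begin{equation}
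\label{eq:ODE}
q^h_t=\sigma_t\pi,
\qquad\text{with $\sigma_t$ locally Lipschitz and}\quad
\sigma_t'\,e^{-W}=G_t.
\end{equation}
In particular $\sigma_t'\in L^1(\pi)$.

Let $\nu$ be regular and $T_t=Y_\nu\circ F_t^h$.
For $q=q_t^h$, the inner integral in \eqref{eq:W_cdf} is a Lipschitz function of $t$ with the bounded derivative $(T_t(y)-y)\,G_t(y)$.
By Fubini's theorem, \eqref{eq:ODE} and Proposition~\ref{prop:tangent},
\begin{align*}
\frac12\Wt^2(q_t^h,\nu)-\frac12\Wt^2(q_s^h,\nu)
&=\int_s^t\int_\Omega(T_r-y)\,\sigma_r'\,\rd\pi\,\rd r\\
&\leq\int_s^t\Big(\Hpi(\nu)-\Hpi(q_r^h)-\frac\lambda2\Wt^2(q_r^h,\nu)\Big)\rd r.
\end{align*}
Lemma~\ref{lem:approx} extends the resulting inequality to all $\nu\in\Dom(\Hpi)$, so the continuous curve $q^h$ is an $\EVI_\lambda$ solution.
Finally, $q_t^h\to q_t$ narrowly for every $t$ as $h\downarrow0$, and Lemma~\ref{lem:EVI}(i) completes the proof.
\end{proof}

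We can now state and prove the theorem of Casteras and Monsaingeon.

\begin{theo}
\label{theo:main}
Let Assumption~\ref{ass:theta} hold, and let $\pi$ and $\lambda$ be given by \eqref{eq:pi_W_lambda}.
\begin{enumerate}
\item
The domain of $\Hpi$ is dense in $(\cP(\bar E),\Wt)$, and $\Hpi$ generates an $\EVI_\lambda$ gradient flow $(\sS_t)_{t\geq0}$ on all of $\cP(\bar E)$.
\item
If $(p_t)$ is any very weak solution of \eqref{eq:Kimura} with $p_0(E)>0$, then the conditioned solution \eqref{eq:def_q} satisfies $q_t=\sS_tq_0$ for all $t\geq0$.
\item
For all $q_0^1,q_0^2\in\cP(\bar E)$ and $t\geq0$,
\[
\Wt(\sS_tq_0^1,\sS_tq_0^2)\leq e^{-\lambda t}\,\Wt(q_0^1,q_0^2).
\]
\item
Let $q_0\in\cP(\bar E)$ and $q_t=\sS_tq_0$.
\begin{enumerate}
\item
If $\lambda>0$, the logarithmic Sobolev inequality
\[
\Hpi(q)\leq\frac1{2\lambda}\Ipi(q)
\]
holds for every $q\in\cP(\bar E)$, and for all $t\geq0$
\[
\Wt(q_t,\pi)\leq e^{-\lambda t}\,\Wt(q_0,\pi),
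\qquad
\|q_t-\pi\|_{\mathrm{TV}}\leq e^{-\lambda t}\sqrt{2\Hpi(q_0)}.
\]
Moreover $\Hpi(q_{t_0})<\infty$ for every $t_0>0$, so the convergence in total variation is exponential even if $\Hpi(q_0)=\infty$.
\item
If $\lambda=0$, then $\Wt(q_t,\pi)\to0$ as $t\to\infty$.
\end{enumerate}
\end{enumerate}
\end{theo}

No sign is assumed on $\lambda$ in the first three items, and the initial data in items 1, 3 and 4 may charge the boundary.

\begin{proof}
~
\begin{enumerate}
\item
Any $q_0\in\cP(\bar E)$ is a narrow limit of probability measures $q_0^n$ with bounded densities compactly supported in $E$.
These have finite entropy, so $\Dom(\Hpi)$ is dense.
Let $(p_t^n)$ be a very weak solution starting from the probability measure proportional to $q_0^n/\eta$.
Its conditioned solution $(q_t^n)$ starts from $q^n_0$, and is an $\EVI_\lambda$ solution by Proposition~\ref{prop:EVI}.
By Lemma~\ref{lem:EVI}(ii) these curves form a Cauchy sequence, uniformly on bounded time intervals.
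By Lemma~\ref{lem:EVI}(i) their limit is an $\EVI_\lambda$ solution starting from $q_0$, which we denote by $t\mapsto\sS_tq_0$.

Lemma~\ref{lem:EVI}(ii) shows that this is the only $\EVI_\lambda$ solution starting from $q_0$, and that $\sS_t$ is continuous.
The semigroup property follows from uniqueness, because \eqref{eq:EVI} is invariant under time shifts.
\item
This follows from Proposition~\ref{prop:EVI} and the uniqueness just established.
\item
This is Lemma~\ref{lem:EVI}(ii).
\item
Let $\lambda>0$, and let $q=\sigma\pi$ have finite Fisher information.
Since $\sigma'=0$ almost everywhere on $\{\sigma=0\}$, we have $\int|\sigma'|\,\rd\pi=\int|\sigma'/\sigma|\,\rd q<\infty$.
For regular $\nu$, Proposition~\ref{prop:tangent} and the Cauchy-Schwarz inequality give
\[
\Hpi(q)-\Hpi(\nu)\leq\Wt(q,\nu)\sqrt{\Ipi(q)}-\frac\lambda2\Wt^2(q,\nu)\leq\frac1{2\lambda}\Ipi(q).
\]
Lemma~\ref{lem:approx}, applied to $\pi$, makes $\Hpi(\nu)$ arbitrarily small.
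This proves the logarithmic Sobolev inequality.

The constant curve $\pi$ is a weak solution, so $\sS_t\pi=\pi$, and item 3 gives the bound on $\Wt(q_t,\pi)$.
For $\lambda\geq0$, Lemma~\ref{lem:EVI}(iii) gives
\[
\Hpi(q_t)\leq e^{-2\lambda t}\,\Hpi(q_0)
\qquad\text{and}\qquad
\Hpi(q_t)\leq\frac{D^2}{2t}.
\]
With Pinsker's inequality, these two bounds prove the rest of (a).
The second also gives $\|q_t-\pi\|_{\mathrm{TV}}\leq D/\sqrt t$, which implies narrow convergence and hence (b).
\qedhere
\end{enumerate}
\end{proof}

We close with two comments.
First, the uniqueness of very weak solutions of \eqref{eq:Kimura}, known from \cite{CS}, was never used, and it follows from the proof.
Item 2 determines $\eta\,p_t$ when $p_0(E)>0$, and $\eta\,p_t=0$ otherwise.
So the restriction of $p_t$ to $E$ is determined by $p_0$, and since $\cL\varphi$ vanishes at the endpoints, \eqref{eq:weak_p} then determines $p_t$.

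Second, in the neutral case $\theta=x(1-x)$, $U=0$, the eigenfunction $\eta$ is a multiple of $\theta$.
Then $R$ is constant, and \eqref{eq:hessian} equals $3+3(1-2x)^2/(4\theta)$.
This recovers the rate $\lambda=3$ computed in \cite{CM}.

\end{document}
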